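\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}

\newcommand\bfC{\mathbf C}
\newcommand\bfP{\mathbf P}
\newcommand\bfZ{\mathbf Z}
\newcommand\cM{\mathcal M}
\newcommand\Mex{\mathcal M_{\mathrm{ex}}}
\newcommand\la{\lambda}
\newcommand\inv{^{-1}}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\title[Tame torus sextics without classification]
{Fundamental group of tame torus sextics without classification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Oka and Pho proved that the complement of an irreducible tame torus sextic
$F_2^3+F_3^2=0$ has fundamental group $\bfZ_2*\bfZ_3$ unless the singularities
are $\{C_{3,9},3A_2\}$, and they determined the group in that case.
We give a short proof which needs neither the classification of these curves
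nor their degenerations. One argument about the map $(F_2,F_3)$ covers all
curves outside a single explicit family. The exceptional group is read off
from an equilateral triangle, and the self-duality of the exceptional class
from a linear substitution.
\end{abstract}
\maketitle

\section{Introduction}
Let $F_2,F_3$ be forms of degree $2$ and $3$ in $X,Y,Z$. The curve
$C\subset\bfP^2$ with equation $F:=F_2^3+F_3^2=0$ is a {\em torus sextic}.
It is singular at the {\em base points} $F_2=F_3=0$, and it is {\em tame} if it
has no other singular point. We write $\Mex=\cM(\{C_{3,9},3A_2\})$ for the set
of irreducible tame torus sextics with the singularities $\{C_{3,9},3A_2\}$.
Here $C_{3,n}$ is the topological type of $y^3+x^2y^2+x^n=0$.

Zariski \cite{Za} found that $\pi_1(\bfP^2-C)\cong\bfZ_2*\bfZ_3$ for generic
$F_2,F_3$. Oka and Pho \cite{OP} extended this to every irreducible tame
$C\notin\Mex$ and computed the group for $C\in\Mex$. Their proof starts from
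Pho's classification of the singularities and degenerations of tame torus
sextics \cite{Pho}, which yields seven maximal families. It then applies the
pencil method to eight explicit curves. Cogolludo-Agust\'{\i}n and Elduque
\cite{CE1,CE2} determined the group of a generic member of a pencil without
braid monodromy. In \cite{CE1} they apply this to six of the maximal families,
keeping the reduction to maximal curves. Degtyarev \cite{D1} treated sextics
with a non-simple triple point by means of trigonal curves. The four-cuspidal
trigonal curve behind $\Mex$ is studied in \cite{D2}.

Our aim is to prove the whole theorem of Oka and Pho directly from the
equation. We use no result of the papers just mentioned, apart from the
classical pencil method, but we borrow three ideas. That the image of the group
of a typical fiber is central (Step 4 of Theorem \ref{iso}) is an argument of
\cite{CE1,CE2}. Lemma \ref{subst} with $w=2$ is Degtyarev's trigonal model
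\cite{D1} written in coordinates. The use in \S 4.1 of a line which meets the
curve only at a cusp is also found in \cite{D1}. What replaces the
classification is the following observation. A first-order test shows that two
kinds of base points are harmless, and one substitution removes all the others.

In \S 2, we prove the isomorphism theorem (Theorem \ref{iso}) for weighted
homogeneous equations with harmless base points.

In \S 3, we show that it applies to every irreducible tame torus sextic outside
one family (Proposition \ref{normal}), and we find the duals of the exceptional
curves.

In \S 4, we treat that family and complete the proof of the main theorem
(Theorem \ref{main}). Only one braid monodromy is computed.

\section{Zariski pencil and weighted models}
\subsection{Zariski pencil}
A {\em lasso} of a hypersurface is the boundary of a small transversal disk at
a smooth point, joined to the base point. We use the following classical facts.

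\smallskip
\noindent (L) If $D$ is a hypersurface in a smooth connected variety $U$, then
$\pi_1(U-D)\to\pi_1(U)$ is onto. Its kernel is normally generated by one lasso
for each irreducible component of $D$.

\smallskip
\noindent (ZK) (Zariski--van Kampen \cite{Za,vK}) Let $f(x,y)$ have constant
leading coefficient in $y$, and let $f(x_0,y)$ have simple roots. Then
$\pi_1(\bfC^2-\{f=0\})$ is the quotient of the free group
$\pi_1(\{x=x_0,\ f\ne0\})$ by the relations $g=g^\sigma$. Here $\sigma$ runs
over the braids traced by the roots of $f$ along the loops in the $x$-line over
which these roots stay simple.

\smallskip
\noindent (T) For $\Gamma=\{u^3+v^2=0\}$, the group $\pi_1(\bfC^2-\Gamma)$ is
the braid group $B(3)=\langle\xi,\zeta\mid\xi^2=\zeta^3\rangle$, and it equals
the local group at the origin. The loop
$(e^{2i\theta}u,e^{3i\theta}v)$, $0\le\theta\le2\pi$, represents $\xi^2$.

\smallskip
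We put $\{g,h\}=ghg(hgh)\inv$, so that also
$B(3)=\langle g_1,g_2\mid\{g_1,g_2\}=e\rangle$.

\begin{Lemma}[{Nori \cite[Lemma 1.5]{Nori}}]\label{nori}
Let $\Phi:U\to V$ be a morphism of smooth connected quasi-projective varieties
whose general fiber $N$ is connected. If every fiber contains a point where
$\Phi$ is a submersion, then $\pi_1(N)\to\pi_1(U)\to\pi_1(V)\to1$ is exact.
\end{Lemma}
\begin{proof}
Outside a hypersurface $D\subset V$ the map is a fiber bundle, and there the
sequence is exact. Using a local section, each lasso of $D$ lifts to a loop
which is trivial in $U$. Now apply (L) to $D$ and $\Phi\inv(D)$.
\end{proof}

\subsection{Weighted models}
Give the variables $X,W,Z$ the weights $1,w,1$ with $w\in\{1,2,3\}$, and let
$\bfC^*$ act on $\bfC^3$ accordingly. A {\em model} is a pair $(A,B)$ of
weighted homogeneous polynomials of degree $2$ and $3$ such that $H:=A^3+B^2$ is
irreducible and, for some form $L$ of degree one, $A=B=L=0$ only at the origin.
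An irreducible torus sextic gives a model with $w=1$. We put
\[
G(H)=\pi_1(\bfC^3-\{H=0\}),\qquad \Phi=(A,B):\bfC^3\to\bfC^2 .
\]
Let $\tau\in G(H)$ be the class of an orbit of the unit circle. The map $\Phi$
induces $\Phi_*:G(H)\to B(3)$, and $\Phi_*\tau=\xi^2$. By (L), $G(H)$ is
normally generated by one lasso. Its abelianization is $\bfZ$, through the
winding number of $H$.

\begin{Lemma}\label{chart}
Assume $H(0,1,0)\ne0$. Put $f=H(x,y,1)$ and let $\rho$ be a big circle in the
line $x=0$. Then $G(H)$ is obtained from $\pi_1(\bfC^2-\{f=0\})$ by making
$\rho^w$ central, and $\tau=\rho^w$.
\end{Lemma}
\begin{proof}
The map $(t,x,y)\mapsto(tx,t^wy,t)$ identifies $\bfC^*\times\{f\ne0\}$ with
$\{ZH\ne0\}$. The lasso $(0,1,\varepsilon e^{i\theta})$ of $Z=0$ becomes
$\tau\rho^{-w}$. Apply (L).
\end{proof}

For a sextic $C$ and a generic line at infinity, $\rho$ is central already,
because the monodromy along a large circle of the $x$-line is conjugation by
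$\rho$. Moreover $\{F\ne0\}$ is a $\bfC^*$-bundle over $\bfP^2-C$. Hence
\begin{equation}\label{groups}
\pi_1(\bfC^2-C)\cong G(F),\qquad \pi_1(\bfP^2-C)\cong G(F)/\langle\tau\rangle .
\end{equation}

A {\em substitution} is a map $\psi(X,Y,Z)=(X,\,hY+c,\,Z)$, where $h\ne0$ and
$c$ are forms in $X,Z$ of degree $w-1$ and $w$.

\begin{Lemma}\label{subst}
Suppose that $(F_2,F_3)=(A,B)\circ\psi$ and that $F$ is irreducible. Then $H$
is irreducible, and $\psi_*:G(F)\to G(H)$ is an isomorphism which preserves
$\tau$.
\end{Lemma}
\begin{proof}
A factorization of $H$ would give one of $F=H\circ\psi$. In particular $h$ is
prime to $F$ and $H$. The map $\psi$ is $\bfC^*$-equivariant and restricts to an
isomorphism $\{hF\ne0\}\to\{hH\ne0\}$. As it preserves $X$ and $Z$, it sends a
small disk in $\{F\ne0\}$ transversal to a plane of $\{h=0\}$ to a disk in
$\{H\ne0\}$ transversal to the same plane. Apply (L) on both sides.
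\end{proof}

\subsection{Isomorphism theorem}
Let $a,b$ be the restrictions of $A,B$ to the plane $L=1$. Their common zeros
are the {\em base points} of the model. Let $\iota$ be the intersection number
of $a=0$ and $b=0$ at a base point $p$. We call $p$ {\em harmless} if
\[
db(p)\ne0,\qquad\text{or}\qquad da(p)\ne0\ \text{ and }\ \iota=2 .
\]
By the $\bfC^*$-action, this does not depend on $L$. The model is {\em tame} if
$dH\ne0$ on $\{H=0\}-\{A=B=0\}$. It is {\em good} if it is tame and all its base
points are harmless.

\begin{Theorem}\label{iso}
For a good model, $\Phi_*:G(H)\to B(3)$ is an isomorphism.
\end{Theorem}
\begin{proof}
Choose coordinates with $L=Z$. The weighted homogeneous map
$\Psi=(A,B,Z):\bfC^3\to\bfC^3$ vanishes only at the origin, so it is finite and
surjective. The same then holds for $(a,b):\bfC^2\to\bfC^2$.

\smallskip
\noindent{\em Step 1. If $u_0v_0\ne0$, there are a ball $\Omega$ around
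$(u_0,v_0)$ and $R>0$ such that $\Psi$ is unramified over
$\Omega\times\{|Z|\ge R\}$.}

We use the Jacobian curve $J=\{da\wedge db=0\}$, as is usual for pencils
(cf.\ \cite{DM}). If the claim fails, there is a sequence of critical points of
$\Psi$ with $Z\to\infty$ and $(A,B)\to(u_0,v_0)$. Moving them to $Z=1$ by the
action, we get points of $J$ with
\[
(a,b)\to(0,0),\qquad b^2/a^3\to v_0^2/u_0^3\ne0,\infty .
\]
A subsequence tends to a base point $p$ along one branch of $J$. On this branch
the orders of $a,b$ are finite and positive, and
\begin{equation}\label{orders}
3\ord a=2\ord b .
\end{equation}
If $db(p)\ne0$, then $da=\mu\,db$ along $J$ with $\mu$ holomorphic. Thus
$\ord a\ge\ord b$, contrary to (\ref{orders}). Otherwise take local coordinates
$(z,a)$. Then $J=\{\partial b/\partial z=0\}$ and $b(z,0)$ has order $\iota=2$.
So $J$ meets $a=0$ with multiplicity one and $\ord a=1$, again contrary to
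(\ref{orders}).

\smallskip
\noindent{\em Step 2. The fibers near $o=(-1,1)\in\Gamma$.}

The action identifies $\bfC^*\times\Phi\inv(o)$ with the irreducible surface
$\{H=0\}-\{A=B=0\}$, so $\Phi\inv(o)$ is connected. Along this fiber $\Phi$ is a
submersion: the image of $d\Phi$ contains the tangent line of $\Gamma$ by
equivariance, and it is larger because $dH\ne0$. Take $\Omega,R$ for $o$ as in
Step 1. On $\Phi\inv(\Omega)\cap\{|Z|\le R\}$ the map $\Phi$ is proper. After
shrinking $\Omega$, it is a submersion there, and so is its restriction to
$|Z|=R$. Ehresmann's theorem gives a diffeomorphism over $\Omega$
\begin{equation}\label{product}
\Phi\inv(\Omega)\cap\{|Z|\le R\}\cong\Omega\times N_R .
\end{equation}
The rest of a fiber over $\Omega$ is a covering of $\{|Z|\ge R\}$, so the fiber
deformation retracts onto its copy of $N_R$. In particular the general fiber of
$\Phi$ is connected.

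\smallskip
\noindent{\em Step 3. The fiber over each $(u,v)\notin\Gamma$ contains a point
where $\Phi$ is a submersion.}

For $uv\ne0$ this follows from Step 1. Let $u=0$. As $H$ is irreducible, $A$ is
prime to $B$ and is not a square. So $A$ has a simple factor, and there is a
point with $A=0$, $dA\ne0$, $B\ne0$. Along its orbit $A$ vanishes, while $B$ has
non-zero derivative and takes every non-zero value. This gives the required
point. The case $v=0$ is the same, as $B$ is not a cube.

\smallskip
\noindent{\em Step 4. The kernel is trivial.}

By Lemma \ref{nori}, $\Phi_*$ is onto and its kernel $K$ is the image of
$\pi_1(N_R)$, taken over a general point of $\Omega$. In (\ref{product}), a
lasso of $\Gamma$ in the factor $\Omega$ is a lasso $m$ of $H=0$ which commutes
with $K$. Since $K$ is normal and the conjugates of $m$ generate $G(H)$, the
subgroup $K$ is central. Lift $\xi,\zeta$ to $\tilde\xi,\tilde\zeta$. Then
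$\tilde\xi^2=\tilde\zeta^3\kappa$ with $\kappa\in K$, so
$(\tilde\xi\kappa)^2=(\tilde\zeta\kappa)^3$. Thus $\Phi_*$ splits and
$G(H)\cong K\times B(3)$. Abelianizing, we get $\bfZ\cong K\times\bfZ$, and $K$
is trivial.
\end{proof}

\section{Normal form and dual of exceptional sextics}
\subsection{Normal form}
Consider the sextics given by
\begin{equation}\label{family}
F_2=-W,\qquad F_3=3XW-4X^3+r(X,Z),\qquad W=YZ+\la X^2,
\end{equation}
where $r$ is a cubic form divisible by $Z$. With $\eta=W-4X^2$ we have
\begin{equation}\label{expand}
F=-\eta^2(\eta+3X^2)+2r\,(3X\eta+8X^3)+r^2 .
\end{equation}
In particular $F(X,Y,0)=(1-\la)(4-\la)^2X^6$. So if $F$ is irreducible, then
$r\ne0$ and $\la\ne1,4$, and $P=(0:1:0)$ is the only point of $C$ on $Z=0$.

\begin{Proposition}\label{normal}
An irreducible tame torus sextic $C$ satisfies, in suitable coordinates, one of
the following.
\begin{enumerate}
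\item[(a)] $(F_2,F_3)=(A,B)\circ\psi$ for a good model $(A,B)$ and a
substitution $\psi$.
\item[(b)] It is given by {\rm(\ref{family})} with $r=\alpha XZ^2+\beta Z^3$,
$\alpha\ne0$.
\item[(c)] It is given by {\rm(\ref{family})} with $r=\beta Z^3$, $\beta\ne0$.
\end{enumerate}
Moreover $C$ can be put in the form {\rm(c)} if and only if $C\in\Mex$.
\end{Proposition}
\begin{proof}
If all base points are harmless, (a) holds with $\psi$ the identity. So let
$P=(0:1:0)$ be a base point which is not harmless. The cubic is singular at $P$,
that is, $F_3=h_2Y+h_3$ with forms $h_i(X,Z)$ of degree $i$.

\smallskip
\noindent(I) {\bf The conic is singular at $P$.}
Then $F_2$ is a form in $X,Z$, and $h_2\ne0$ as $F$ is irreducible. Substitute
$W=F_3$. The model $(F_2,W)$ is good, because $dB=dW$ and
$\partial H/\partial W=2W$.

\smallskip
\noindent(II) {\bf The conic is smooth at $P$.}
Taking $Z=0$ as its tangent, we may assume $F_2=-W$ with $W=YZ+\la X^2$. As
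$\iota\ge3$ at $P$, the form $h_2$ is divisible by $Z$. Hence we have the model
\[
A=-W,\qquad B=lW+q,\qquad w=2,
\]
where $l$ and $q\ne0$ are forms in $X,Z$ of degree $1$ and $3$. Its base points
are the roots of $q$, and $\iota$ is the multiplicity of the root. A base point
can fail to be harmless only if $q=l_1^3$ for a linear form $l_1$ which divides
$l$. Then $H$ would be a cubic form in $W$ and $l_1^2$, hence reducible. So all
base points of the model are harmless.

It remains to examine tameness. This holds for $Z\ne0$, where $\psi$ is an
isomorphism. We have
\begin{equation}\label{split}
H(X,s^2,Z)=p(s)\,p(-s),\qquad p(s):=s^3-ls^2-q,\qquad p(s)-p(-s)=2s^3 .
\end{equation}
Thus $W=s^2$ identifies $\{p=0,\ s\ne0\}$ with $\{H=0,\ W\ne0\}$, and it
preserves the multiplicities of non-zero roots. Put $l_0=l(1,0)$ and
$q_0=q(1,0)$. Then $H(1,W,0)$ has a non-zero multiple root exactly when
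\begin{equation}\label{star}
l_0\ne0,\qquad 4l_0^3+27q_0=0 .
\end{equation}
Note also that $H(0,W,0)=-W^3$. So if (\ref{star}) fails, the model is tame and
(a) holds.

If (\ref{star}) holds, take $l/3$ as the new $X$, and change $Y$ and $\la$ so
that $W$ keeps its form. We obtain (\ref{family}), and
\begin{equation}\label{cubic}
p=(s-2X)^2(s+X)-r(X,Z).
\end{equation}
Let $r_kX^{3-k}Z^k$ be the non-zero term of $r$ with the least $k$. For $s\ne0$,
the equation $\partial p/\partial s=0$ means $s=2X$. If $k=1$, then
$\partial p/\partial Z=-r_1X^2\ne0$ at such a point of $Z=0$, so the model is
tame and (a) holds. The cases $k=2,3$ are (b) and (c).

\smallskip
For the last assertion we determine the germ $(C,P)$ in case (II). In the chart
$Y=1$, take $(X,W)$ as local coordinates with weights $(1,2)$. Now
$Z=W-\la X^2$ has weight $2$, so the part of $F$ of lowest weight is $H(X,W,0)$.
If $q_0\ne0$ and (\ref{star}) fails, this is a product of three distinct factors
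$W-cX^2$ up to sign, and $(C,P)$ has three branches. If (\ref{star}) holds, use
(\ref{expand}) with $Z=\eta+(4-\la)X^2$. The terms involving $r$ have weight at
least $6+k$, and the Newton principal part of $F$ is
\[
-\eta^3-3X^2\eta^2+16\,r_k(4-\la)^kX^{6+k}.
\]
It is non-degenerate, so $(C,P)$ is of type $C_{3,6+k}$.

In case (c), $P$ is therefore of type $C_{3,9}$. The other base points are the
three simple roots of $q=\beta Z^3-4X^3$, and they are cusps. Hence $C\in\Mex$.

Conversely let $C\in\Mex$. At a base point of multiplicity two on $C$ the cubic
is smooth, and with $b$ as a local coordinate $a^3+b^2$ is seen to be of type
$A_{3\iota-1}$. So the three cusps have $\iota=1$, and the point $P$ of type
$C_{3,9}$ has $\iota=3$ by B\'ezout's theorem. As $P$ has multiplicity three,
the cubic is singular and the conic is smooth there. We are in case (II), and
$q_0\ne0$ because $\iota$ is the order of $q(X,-\la X^2)$. Since $C_{3,9}$ has
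only two branches, (\ref{star}) holds, and then $k=3$.
\end{proof}

\subsection{Dual curves}
Denote by $C(\la,\beta)$ the curve (\ref{family}) with $r=\beta Z^3$, where
$\beta\ne0$ and $\la\ne1,4$.

\begin{Proposition}\label{dual}
Up to projective equivalence, $\Mex$ consists of the curves $C(\la,\beta)$. The
dual of $C(\la,\beta)$ is projectively equivalent to
$C(5-\la,\,(1-\la)^2(4-\la)\beta)$.
\end{Proposition}
\begin{proof}
By (\ref{split}) and (\ref{cubic}), the part $Z=1$ of $C(\la,\beta)$ is the
image of the smooth irreducible curve
\[
E:\ (s-2x)^2(s+x)=\beta
\]
under $(x,s)\mapsto(x,Y)=(x,s^2-\la x^2)$, and $dF\ne0$ at the points with
$s\ne0$. The line $Z=0$ meets the curve only at the base point $P$. So
$C(\la,\beta)$ is irreducible and tame, and the first assertion follows from
Proposition \ref{normal}.

On $E$ we have $s\,ds=(s+2x)\,dx$. Put
\[
x^*=s+(2-\la)x,\qquad s^*=(3-\la)s+2x .
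\]
The tangent line at $(x,Y)$ has slope $2x^*$ and intercept $Y-2x^*x$. Expanding,
we find
\begin{gather*}
s^*-2x^*=(1-\la)(s-2x),\qquad s^*+x^*=(4-\la)(s+x),\\
(s^*)^2-(5-\la)(x^*)^2=(1-\la)(4-\la)(Y-2x^*x).
\end{gather*}
Slope and intercept are affine coordinates of the dual plane. After rescaling
them, these identities give the above parametrization of
$C(5-\la,(1-\la)^2(4-\la)\beta)$.
\end{proof}

\section{Fundamental group of tame torus sextics}
\begin{Theorem}[Oka--Pho \cite{OP}]\label{main}
Let $C:F=0$ be an irreducible tame torus sextic and let
$M=\{F=1\}\subset\bfC^3$ be its Milnor fiber. Fix a generic line at infinity,
and let $\Delta(t)$ be the Alexander polynomial of $\pi_1(\bfC^2-C)$.

{\rm(1)} If $C\notin\Mex$, then $\pi_1(\bfP^2-C)\cong\bfZ_2*\bfZ_3$,
$\Delta(t)=t^2-t+1$ and $b_1(M)=2$.

{\rm(2)} If $C\in\Mex$, then
\begin{align*}
\pi_1(\bfC^2-C)&\cong\langle g_1,g_2,g_3\mid\{g_i,g_j\}=e\ (i\ne j),\\
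&\hspace{3cm}(g_3g_2g_1)^2=(g_2g_1g_3)^2=(g_1g_3g_2)^2\rangle,\\
\pi_1(\bfP^2-C)&\cong\langle g_1,g_2,g_3\mid\{g_i,g_j\}=e\ (i\ne j),\
(g_3g_2g_1)^2=e\rangle,
\end{align*}
$\Delta(t)=(t^2-t+1)^2$ and $b_1(M)=4$. The space $\Mex$ is self-dual.
\end{Theorem}

Self-duality is Proposition \ref{dual}. For the group in (1), it suffices by
(\ref{groups}) and Lemma \ref{subst} to show that $\Phi_*:G(H)\to B(3)$ is an
isomorphism, since $B(3)/\langle\xi^2\rangle=\bfZ_2*\bfZ_3$. In case (a) of
Proposition \ref{normal}, this is Theorem \ref{iso}.

In cases (b) and (c) we use the model $(-W,\,3XW-4X^3+r)$. In the chart $Z=1$
its equation is
\[
f=(3xy-4x^3+r)^2-y^3,\qquad r=\alpha x+\beta ,
\]
with $\alpha=0$ in case (c). By (\ref{split}) and (\ref{cubic}), $f$ has a
multiple root in $y$ exactly when $(x,r)$ lies on the quartic
\[
D:\ r(r-4x^3)=0 .
\]

\subsection{The case $\alpha\ne0$}
Regard $r$ as an independent variable, so that the roots of $f$ define a braid
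monodromy on $\pi_1(\bfC^2-D)$. Let $\ell_\beta$ be the line $r=\alpha x+\beta$.
By (ZK), $\Pi_\beta:=\pi_1(\bfC^2-\{f=0\})$ is the quotient of the free group of
rank three by the monodromy relations of the loops in $\ell_\beta-D$.

For $\beta=0$, the origin is a cusp of $f=0$, and $f(0,y)=-y^3$. So the
generators of $\Pi_0$ can all be taken near the cusp, and $\Pi_0$ is a quotient
of $B(3)$.

For the given curve, $q=r-4X^3$ has simple roots. Otherwise the plane cubic
$p=0$ of (\ref{cubic}) would be singular at a point with $s=0$, as well as at
$(s:X:Z)=(2:1:0)$. It would then have a linear factor $s-l_1(X,Z)$, and
$W-l_1^2$ would divide $H$. Hence if $\beta\ne0$, the line $\ell_\beta$ meets
$D$ in four distinct points. By (ZK), applied to $D$ and the lines parallel to
$\ell_\beta$, the map $\pi_1(\ell_\beta-D)\to\pi_1(\bfC^2-D)$ is onto. Thus
$\Pi_\beta$ is a quotient of $\Pi_0$.

In either case, Lemma \ref{chart} gives a surjection $B(3)\to G(H)$. The map
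$\Phi_*:G(H)\to B(3)$ is also onto, by (T), since $(a,b)$ is a local isomorphism
at a simple root of $q$. The group $B(3)$ embeds in
$\mathrm{PSL}(2,\bfZ)\times\bfZ$. So it is residually finite and, being finitely
generated, Hopfian. The composite $B(3)\to G(H)\to B(3)$ is therefore an
isomorphism, and so is $\Phi_*$.

\subsection{The exceptional case $\alpha=0$}
Rescaling $Y$ and $Z$, we take $\beta=4$:
\[
f=(3xy-4x^3+4)^2-y^3 .
\]
This is invariant under $(x,y)\mapsto(\omega x,\omega^2y)$, where
$\omega=e^{2\pi i/3}$. The singular lines of the pencil are
$x=1,\omega,\omega^2$, and we reach them from $x=0$ along segments. On $x=0$ the
roots, given by $y^3=16$, are the vertices of an equilateral triangle.

For $0\le x<1$ the roots are distinct and non-zero. So one of them stays real
and positive, and the other two form a conjugate pair $y(x),\overline{y(x)}$. As
$f(1,y)=y^2(9-y)$, this pair tends to $0$ as $x\to1$. The point $(1,0)$ is a
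cusp, which the line $x=1$ meets with multiplicity two. The broken line from
$y(x)$ through $0$ to $\overline{y(x)}$ never meets the real root and shrinks to
the cusp. At $x=0$ it is isotopic to a side of the triangle. Hence the monodromy
around $x=1$ is the cube of the half twist along this side. By symmetry, the
other two monodromies are the cubes of the half twists along the other two
sides.

Take the base point far out on the negative real axis of the line $x=0$. Let
$g_1,g_2,g_3$ be the straight lassos, numbered so that $\rho=g_3g_2g_1$. The
triangle spanned by the base point and two of the roots does not contain the
third. So each side gives exactly the braid relation between the lassos of its
ends, and
\[
\pi_1(\bfC^2-\{f=0\})=\langle g_1,g_2,g_3\mid\{g_i,g_j\}=e\ (i\ne j)\rangle .
\]
By Lemmas \ref{chart} and \ref{subst}, $G(F)$ is obtained by making $\rho^2$
central, and $\tau=\rho^2$. The elements $\rho,g_1,g_3$ generate the group, and
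\[
g_3\inv\rho^2g_3=(g_2g_1g_3)^2,\qquad g_1\rho^2g_1\inv=(g_1g_3g_2)^2 .
\]
Both presentations in (2) now follow from (\ref{groups}).

\subsection{Alexander polynomial and Milnor fiber}
The map $F:\{F\ne0\}\to\bfC^*$ is a fiber bundle with fiber $M$. Hence $M$ is
homotopy equivalent to the infinite cyclic covering of $\{F\ne0\}$, and
$H_1(M;\bfZ)$ is the Alexander module of $G(F)\cong\pi_1(\bfC^2-C)$ over
$\Lambda=\bfZ[t,t\inv]$.

We have a presentation of $G(F)$ with generators $g_1,\dots,g_n$, each mapping
to $t$, where $n=2$ in (1) and $n=3$ in (2). Let $e_1,\dots,e_n$ be the basis of
$\Lambda^n$, and let $S\cong\Lambda^{n-1}$ be spanned by the $e_i-e_j$. The
Alexander module is $S$ modulo the Fox derivatives of the relations. The
relation $\{g_i,g_j\}=e$ gives
\[
(t^2-t+1)(e_i-e_j).
\]
In (2), the relation $\rho^2g_i=g_i\rho^2$ gives
\[
(1+t^3)\bigl[(1-t)(e_3+te_2+t^2e_1)+(t^3-1)e_i\bigr],
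\]
which lies in $(t^2-t+1)S$ and adds nothing. Therefore
\[
H_1(M;\bfZ)\cong\bigl(\Lambda/(t^2-t+1)\bigr)^{n-1}.
\]
This gives $\Delta(t)$ and $b_1(M)$ in both cases, and Theorem \ref{main} is
proved. \qed

\end{document}
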